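\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.\;}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cuts}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}

\title{On the Existence of Equilibria in Generalized Second-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of Bayes-Nash equilibria in the generalized second-price (GSP) auction with independent private values, continuous bids and uniform tie-breaking. Gomes and Sweeney showed that this auction may have no \emph{efficient} and no \emph{symmetric} equilibrium. We prove that it may have no equilibrium at all, even if we allow mixed and asymmetric strategies and a small constant error. For three bidders with uniform values and two slots, an equilibrium exists if and only if the second slot receives at most $3/4$ of the clicks of the first. This follows from a characterization: in a class of auctions with iid priors, the efficient equilibrium is the only possible one. We obtain non-existence for every number $n\geq 3$ of bidders, and we show that it persists under perturbations of the priors and the click-through rates. As a consequence, the equilibria of the auction with discrete bids can remain a constant distance from optimal play in the continuous auction, however fine the discretization.
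\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The generalized second-price (GSP) auction is the classic format for selling advertising slots on a page of search results. Advertisers are ranked by their bids, higher ranks receive more clicks, and each advertiser pays per click the bid of the one ranked just below her. Despite its name, the auction is not truthful. A bidder may prefer a worse slot at a lower price, and so any prediction about its outcome has to rest on an equilibrium analysis.

Under complete information this analysis is well understood: Edelman, Ostrovsky and Schwarz~\cite{EOS07} and Varian~\cite{Var07} showed that an efficient pure equilibrium always exists. When the values are private, the appropriate notion is that of a \emph{Bayes-Nash equilibrium}. Much is known about the welfare~\cite{CKK15} and the revenue~\cite{LPT12} of such equilibria, but considerably less about whether there are any. Ties make the utilities discontinuous, so the usual fixed-point theorems do not apply. For first-price, second-price, all-pay, uniform-price, discriminatory and double auctions with private values, this obstacle was overcome by Jackson and Swinkels~\cite{JS05}. Their result does not cover GSP.

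The main result on the problem is due to Gomes and Sweeney~\cite{GS14}. For iid values, they derived the only candidate for an efficient equilibrium, and showed that it is an equilibrium exactly when it is increasing. This can fail if the second slot is almost as good as the first, and they proved that in this case there is no symmetric equilibrium either. Their theorem is sometimes summarized as saying that GSP need not have a Bayes-Nash equilibrium (e.g., see~\cite{ECLS21}), but it concerns efficient and symmetric equilibria only. The distinction matters, because symmetric auctions can have many asymmetric equilibria, as the second-price auction does~\cite{BH04}. In GSP, asymmetry would even be a natural remedy: if bidders keep undercutting each other, they might settle into different ranges of bids. This leaves the following question.

\begin{question}
Does the GSP auction with independent private values always have a Bayes-Nash equilibrium, possibly mixed or asymmetric? Does it at least have approximate ones?
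\end{question}

\subsection{Our Results and Discussion}

\subsubsection{Non-existence}
We answer both parts of the question in the negative, already in the simplest instance with more than one slot and more bidders than slots.

\begin{inftheorem}
Consider three bidders with iid uniform values on $[0,1]$, and two slots with click-through rates $1$ and $\rho\in(0,1)$. If $\rho\leq 3/4$, the GSP auction has a Bayes-Nash equilibrium. If $\rho>3/4$, then for some $\eps>0$ it has no $\eps$-approximate Bayes-Nash equilibrium.
\end{inftheorem}

The negative part holds for mixed and asymmetric strategies, with or without overbidding, and for the weak (ex-ante) notion of approximation. It is stable under perturbations, and it is not specific to three bidders.

\begin{inftheorem}
For every $n\geq 3$ and all click-through rates $\alpha_2>\alpha_3\geq\dots\geq\alpha_n\geq 0$, there are a rate $\alpha_1>\alpha_2$ and an iid prior with a smooth positive density such that the auction has no $\eps$-approximate equilibrium for some $\eps>0$. The same is true of all nearby auctions, including those with asymmetric or discrete priors.
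\end{inftheorem}

\subsubsection{A Characterization}
Both results follow from a theorem that determines all the equilibria of a class of auctions, which we call auctions with \emph{increasing thresholds} (Definition~\ref{def:it}). For a wide range of priors, the class contains all auctions with three bidders and two slots in which the efficient equilibrium can fail. It also contains auctions with any number of bidders and slots, in which each bidder has a positive value with small probability.

\begin{inftheorem}
In an iid GSP auction with increasing thresholds, the efficient equilibrium is the only possible one. If its candidate bidding function decreases anywhere, then there are no $\eps$-approximate equilibria for small $\eps$.
\end{inftheorem}

The candidate function, and its role for efficient equilibria, are due to~\cite{GS14}. Our contribution is to rule out everything else.

\subsubsection{Discrete Bids}
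If bids are restricted to a finite grid, equilibria always exist (see~\cite{Ath01,CKK15}). In first-price auctions, an equilibrium on a fine grid remains an approximate equilibrium when more bids become available~\cite{CP23,FGHK24}, and this fact underlies the approximation schemes in those papers. We show that it has no analogue for GSP. In our instances, for \emph{every} grid and every strategy profile on it, some bidder gains a fixed constant by also using the midpoints of the grid (Corollary~\ref{cor:grid}).

\subsubsection*{Techniques}
We first replace a strategy profile by a \emph{path}, which lists all the bids in increasing order and stretches each atom into an interval. A path may order bids that are numerically equal, and this makes the space of paths compact. It therefore suffices to study paths with no regret. Along a path, a bidder gains from overtaking an opponent exactly when her value exceeds a certain threshold. At any point, at most one bidder can be above all her thresholds, and at most one can be below all of them. With three or more bidders, this is enough to show that the bidders can never stop behaving identically.

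\subsection{Further Related Work}

Chawla and Hartline~\cite{CH13} ruled out asymmetric equilibria in a class of symmetric auctions that includes the generalized \emph{first}-price auction. Their class requires a bidder's payment to be determined by her own bid and allocation, which fails in GSP. Blume and Heidhues~\cite{BH04} described all the equilibria of the second-price auction with at least three bidders. Our use of a third bidder in Lemma~\ref{lem:eager} is in the spirit of their work; the new difficulties are that our thresholds depend on the strategies, and that a bidder may strictly prefer a tie to both of its resolutions. Treating the order of equal bids as part of the limit object goes back to the endogenous sharing rules of~\cite{SZ90,JSSZ02}. Those rules restore existence, but they do not let a deviator choose her place within a group of equal bids, whereas our paths do. That discontinuous games may lack even approximate equilibria has been known since~\cite{SW57}.

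Variants of GSP have been studied with uncertain quality scores~\cite{AN10}, allocative externalities~\cite{LR16} and misspecified click-through rates~\cite{DFP16}. Recent work establishes the existence~\cite{DLPST26} and the complexity~\cite{HLN26} of \emph{autobidding} equilibria under GSP pricing, which is a different solution concept.

\section{Preliminaries}

In a \emph{GSP auction} there are $n\geq 3$ bidders and $n$ slots, with \emph{click-through rates} $1\geq\alpha_1\geq\dots\geq\alpha_n\geq 0$. Auctions with fewer slots are obtained by setting the last rates to zero. Each bidder has a \emph{value} in $[0,1]$ and submits a \emph{bid} in $[0,\infty)$. The slots are assigned in decreasing order of bids, with ties ordered uniformly at random. The \emph{price} of a bidder is the bid of the next bidder in this order, or $0$ if she is last. A bidder with value $v$ who gets slot $k$ at price $P$ has utility $\alpha_k(v-P)$.

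\paragraph{Priors}
The values are independent. Except in Lemma~\ref{lem:robust}, they are drawn from a common prior $F$ that is \emph{admissible}: it has mass $1-q$ at $0$, for some $q\in(0,1]$, and on $(0,1]$ it has a density $f$ that extends to a continuous positive function on $[0,1]$. The atomless case is $q=1$. We write $Q$ for the quantile function, which is zero on $[0,1-q]$ and is the inverse of $F$ on $[1-q,1]$.

\subsection{The Auction Game}

A (mixed) \emph{strategy} maps each value, measurably, to a distribution over bids. Given the strategies of the others, let $u_i(b;v)$ be the expected utility of bidder $i$ from bid $b$ at value $v$.

\begin{definition}[$\eps$-approximate Bayes-Nash equilibrium]
The \emph{regret} of bidder $i$ is
\[
\mathbb{E}\Big[\sup_{b\geq 0}u_i(b;v_i)-u_i(b_i;v_i)\Big],
\]
where $v_i$ is her value and $b_i$ is her bid. A strategy profile is an \emph{$\eps$-BNE} if all regrets are at most $\eps$. A \emph{BNE} is a $0$-BNE.
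\end{definition}

\paragraph{Overbidding}
A bid $b>v$ is weakly dominated by the bid $v$. Indeed, if $b$ results in a price below $v$, then $v$ results in the same slot and price, and otherwise $b$ gives utility at most $0$. Thus an $\eps$-BNE of the game without overbidding is also an $\eps$-BNE in our sense. Moreover, we can replace every bid $b>1$ in a profile by $2-1/b$. This preserves the ranking, weakly lowers the prices, and does not affect $u_i(b;v)$ for $b\leq 1$, so no regret increases. Hence \emph{we assume throughout that the bids in a profile lie in $[0,2)$}.

\subsection{Thresholds and the Candidate Equilibrium}

Two polynomials describe what happens when a bidder overtakes an opponent. For $x,y\in[0,1]^{n-2}$, indexed by the remaining $n-2$ bidders, let
\begin{align*}
W(x)&\coloneqq\sum_{R\subseteq[n-2]}(\alpha_{|R|+1}-\alpha_{|R|+2})\prod_{l\in R}(1-x_l)\prod_{l\notin R}x_l,\\
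\Gamma(x,y)&\coloneqq\sum_{R\subseteq[n-2]}\alpha_{|R|+2}\prod_{l\in R}(1-x_l)\prod_{l\notin R}y_l.
\end{align*}
If bidder $l$ is ranked below the pair with probability $x_l$, then $W(x)$ is the expected number of additional clicks. The polynomial $\Gamma$ will account for the higher price.

\begin{definition}[Increasing thresholds]\label{def:it}
Let $D\coloneqq[1-q,1]^{n-2}$. The auction has \emph{increasing thresholds} if $\alpha_1>\alpha_2>\alpha_3$, $W$ is positive on $D$, and $r(x,y)\coloneqq\Gamma(x,y)/W(x)$ is nondecreasing in each $x_l$ on $D\times D$.
\end{definition}

\begin{lemma}\label{lem:examples}
The auction has increasing thresholds in each of the following cases.
\begin{enumerate}
\item[(a)] $n=3$ and $\alpha=(1,\rho,0)$ with $1/2\leq\rho<1$, for any $q$.
\item[(b)] $n\geq3$ and $\alpha_2>\alpha_3\geq\dots\geq\alpha_n$ are fixed, and $q$ and $\alpha_1-\alpha_2$ are positive and sufficiently small.
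\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), $r(x,y)=\rho y/(\rho+(1-2\rho)x)$. In case (b), $W\geq(\alpha_1-\alpha_2)(1-q)^{n-2}>0$ on $D$. The sign of $\partial r/\partial x_l$ is that of $W\,\partial\Gamma/\partial x_l-\Gamma\,\partial W/\partial x_l$, which is a polynomial in $(x,y,\alpha_1)$. At $x=y=\one$ and $\alpha_1=\alpha_2$ it equals $\alpha_2(\alpha_2-\alpha_3)>0$, so it is positive nearby.
\end{proof}

Write $\bar W(v)\coloneqq W(F(v)\one)$ and $\bar\Gamma(v,s)\coloneqq\Gamma(F(v)\one,F(s)\one)$, and assume that $\bar W>0$ on $[0,1]$. The \emph{candidate} of Gomes and Sweeney~\cite{GS14} is the continuous function $\beta$ with $\beta(0)=0$ and
\begin{equation}\label{eq:candidate}
(v-\beta(v))\,\bar W(v)=\int_0^v\bar\Gamma(v,s)\dd\beta(s)\qquad\text{for all } v\in[0,1].
\end{equation}
After integration by parts, this reads
\[
\big(\bar W(v)+\bar\Gamma(v,v)\big)\beta(v)=v\bar W(v)+\int_0^v\partial_s\bar\Gamma(v,s)\,\beta(s)\dd s .
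\]
This is a linear Volterra equation of the second kind with a continuous kernel, so $\beta$ exists and is unique. We can now state our main theorem.

\begin{theorem}\label{thm:main}
Consider a GSP auction with an admissible iid prior and increasing thresholds.
\begin{enumerate}
\item[(a)] If $\beta$ is strictly increasing, then bidding according to $\beta$ is a BNE, and it is the only one up to null sets.
\item[(b)] If $\beta$ is nondecreasing but not strictly increasing, then there is an $\eps$-BNE for every $\eps>0$, but no BNE.
\item[(c)] Otherwise, there is an $\eps>0$ for which the auction has no $\eps$-BNE.
\end{enumerate}
\end{theorem}

\section{From Strategy Profiles to Paths}\label{sec:paths}

In this section we reduce the study of approximate equilibria to that of exact objects. Let $L\coloneqq n+2$. We call the points of $[0,L]$ \emph{positions}.

\begin{definition}[Path]
A \emph{path} consists of nondecreasing functions $p:[0,L]\to[0,2]$ and $g_1,\dots,g_n:[0,L]\to[0,1]$ with $p(t)+\sum_i g_i(t)=t$, together with a closed set $\cuts\subseteq[0,L]$ of \emph{cuts} that contains $0$ and $L$. The components of $[0,L]\setminus\cuts$ are called \emph{blocks}. On each block, $p$ must be constant and every $g_i$ must be affine.
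\end{definition}

All these functions are $1$-Lipschitz. We think of bidder $j$ as drawing a position $X_j$ with distribution function $g_j$, independently of the others, and bidding $p(X_j)$. Blocks represent ties. We say that $j$ is \emph{active} on $(s,t)$ if $g_j(s)<g_j(t)$, and we call $v_j(t)\coloneqq Q(g_j(t))$ her value at $t$.

A bidder $i$ who takes position $t$ gets slot $1+|\{j\neq i: X_j>t\}|$. Her price is $p(X_j)$ for the largest $X_j<t$ with $j\neq i$, or $0$ if there is none. Let $\pi_i(t;v)$ be her expected utility at value $v$. She cannot choose her place within a tie, so we let $\bar\pi_i(t;v)$ be $\pi_i(t;v)$ if $t$ is a cut, and the average of $\pi_i(\cdot;v)$ over the block containing $t$ otherwise. Finally, let
\[
U_i(v)\coloneqq\sup_t\bar\pi_i(t;v)\qquad\text{and}\qquad R_i\coloneqq\int_0^L\big[U_i(v_i(t))-\bar\pi_i(t;v_i(t))\big]\dd g_i(t)\;\geq 0 .
\]
The path is \emph{exact} if $R_i=0$ for all $i$. We write $g_{-ij}$ for the vector $(g_l)_{l\neq i,j}$.

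\begin{lemma}\label{lem:passing}
On every path,
\[
\pi_i(t;v)=\alpha_nv+\sum_{j\neq i}\int_0^t\Big[(v-p(s))\,W(g_{-ij}(s))-\int_0^s\Gamma\big(g_{-ij}(s),g_{-ij}(s')\big)\dd p(s')\Big]\dd g_j(s).
\]
\end{lemma}
\begin{proof}
At position $0$ the utility is $\alpha_n v$. The realized utility changes only when the position passes some $X_j=s$, and almost surely these points are distinct. Suppose that $k$ of the remaining $n-2$ bidders are above $s$, and let $P$ be the highest bid among those below $s$, or $0$ if there is none. Then the change is
\[
\alpha_{k+1}(v-p(s))-\alpha_{k+2}(v-P)=(\alpha_{k+1}-\alpha_{k+2})(v-p(s))-\alpha_{k+2}(p(s)-P).
\]
The expectation of $\alpha_{k+1}-\alpha_{k+2}$ is $W(g_{-ij}(s))$. Next, $p(s)-P$ is the integral over $s'\in[0,s]$, with respect to $\mathrm{d}p(s')$, of the indicator that none of the remaining bidders lies in $(s',s]$. The expectation of $\alpha_{k+2}$ times this indicator is $\Gamma(g_{-ij}(s),g_{-ij}(s'))$.
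\end{proof}

\paragraph{The path of a profile}
Consider a strategy profile, and let $G_i$ be the distribution function of the bid of $i$. To each $b\in[0,2]$ we assign the closed interval
\[
J_b\coloneqq\Big[\,b+\sum\nolimits_iG_i(b-),\;\; b+\sum\nolimits_iG_i(b)\,\Big].
\]
These intervals partition $[0,L]$. On $J_b$ we set $p=b$, and we let $g_i$ increase affinely from $G_i(b-)$ to $G_i(b)$. The blocks are the interiors of the nondegenerate intervals $J_b$.

\begin{lemma}\label{lem:profile}
The path of an $\eps$-BNE satisfies $R_i\leq\eps$ for all $i$.
\end{lemma}
\begin{proof}
Let a bidder who bids $b$ draw her position uniformly from $J_b$. Then $X_j$ has distribution function $g_j$, and ranking by positions implements uniform tie-breaking. Hence $u_i(b;v)$ is the average of $\pi_i(\cdot;v)$ over $J_b$.

The value of $\pi_i(\cdot;v)$ at an endpoint of a nondegenerate $J_b$ is the limit of $u_i(b';v)$ as $b'$ tends to $b$ from the corresponding side. The only exception is position $0$, where $\pi_i(0;v)=\alpha_nv\leq u_i(0;v)$. Therefore $U_i(v)=\sup_bu_i(b;v)$.

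Finally, $\bar\pi_i(t;v)$ is affine in $v$, with a slope that is nondecreasing in $t$. By the rearrangement inequality, among all couplings of a value drawn from $F$ with $X_i$, the expectation of $\bar\pi_i(X_i;v)$ is maximized by the monotone coupling $v=v_i(X_i)$. So $R_i$ is at most the regret of $i$.
\end{proof}

\begin{lemma}[Compactness Lemma]\label{lem:compact}
If the auction has an $\eps$-BNE for every $\eps>0$, then it has an exact path.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profile}, there is a sequence of paths, indexed by $m$, with $R_i^m\to0$ for all $i$. Passing to a subsequence, $p^m\to p$ and $g_i^m\to g_i$ uniformly, and $\cuts^m\to\cuts$ in the Hausdorff distance. Each block of $\cuts$ is a limit of blocks of $\cuts^m$, so the limit is a path.

We use the following fact. The densities of the measures $\mathrm{d}g_i^m$ lie in $[0,1]$ and converge weakly to that of $\mathrm{d}g_i$. Hence $\int_0^th^m\dd g_i^m\to\int_0^th\dd g_i$ whenever the $h^m$ are uniformly bounded and converge to $h$ almost everywhere. The same holds for $p$. Applied to Lemma~\ref{lem:passing}, this shows that $\pi_i^m\to\pi_i$ pointwise. The convergence is uniform, because these functions have a common Lipschitz constant.

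Every cut of the limit is a limit of cuts, and every block is a limit of blocks, so $U_i(v)\leq\liminf_mU_i^m(v)$. Next, let $t\in(0,L)$ not be an endpoint of a block of $\cuts$; this excludes countably many points. If $t$ lies in a block, then the blocks of $\cuts^m$ containing $t$ converge to it. If $t$ is a cut, then it is approached by cuts from both sides, so any blocks of $\cuts^m$ containing $t$ shrink to $t$. In both cases, $\bar\pi_i^m(t;v_i^m(t))\to\bar\pi_i(t;v_i(t))$.

Since $R_i=\int U_i\dd F-\int\bar\pi_i(t;v_i(t))\dd g_i(t)$, Fatou's lemma and the fact above give $R_i\leq\liminf_mR_i^m=0$.
\end{proof}

Suppose that only one bidder is active on some block. By Lemma~\ref{lem:passing}, her utility is constant on it, and the utility of every other bidder is affine on it. Declaring all its points to be cuts therefore changes no $U_i$ and no $R_i$. So \emph{from now on, at least two bidders are active on every block}. We call them its \emph{participants}.

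\section{The Structure of Exact Paths}\label{sec:structure}

This section contains the core of the proof. Throughout, we fix an auction with increasing thresholds and an exact path, and we let $s_*\coloneqq n(1-q)$.

\begin{theorem}\label{thm:structure}
Every position in $[s_*,L]$ is a cut, and the functions $g_1,\dots,g_n$ coincide on $[s_*,L]$. We have $p(t)=\beta(v_1(t))$ until $v_1$ reaches $1$. In particular, $\beta$ is nondecreasing.
\end{theorem}

Call a position $t$ \emph{good} for $i$ if $\bar\pi_i(t;v_i(t))=U_i(v_i(t))$. By exactness, almost every position with respect to $\mathrm{d}g_i$ is good for $i$. Our first lemma says that the zero values come first, at price zero. It is trivial when $q=1$, and we defer its proof to Appendix~\ref{app:start}.

\begin{lemma}\label{lem:start}
The position $s_*$ is a cut, $p(s_*)=0$, and $g_i(s_*)=1-q$ for all $i$.
\end{lemma}

\subsection{Eager and Reluctant Bidders}

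For $t\geq s_*$ and $i\neq j$, we define the \emph{threshold}
\begin{equation}\label{eq:threshold}
T_{ij}(t)=T_{ji}(t)\coloneqq p(t)+\int_{s_*}^tr\big(g_{-ij}(t),g_{-ij}(s)\big)\dd p(s).
\end{equation}
It is continuous and nonnegative. By Definition~\ref{def:it}, \emph{the function $T_{ij}-p$ is nondecreasing}, and hence so is $T_{ij}$. On $[s_*,L]$, Lemma~\ref{lem:passing} becomes
\begin{equation}\label{eq:gain}
\mathrm{d}\pi_i(t;v)=\sum_{j\neq i}W(g_{-ij}(t))\,\big(v-T_{ij}(t)\big)\dd g_j(t).
\end{equation}
In words, $i$ gains from overtaking $j$ exactly when her value exceeds $T_{ij}$. Let $T_i^+\coloneqq\max_{j\neq i}T_{ij}$ and $T_i^-\coloneqq\min_{j\neq i}T_{ij}$. We say that $i$ is \emph{eager} at $t$ if $v_i(t)>T_i^+(t)$. She is \emph{reluctant} at $t$ if $g_i(t)<1$ and $v_i(t)<T_i^-(t)$.

\begin{lemma}\label{lem:eager}
Let $t\leq t'$ be cuts in $[s_*,L]$.
\begin{enumerate}
\item[(a)] If $v_i(t)>T_i^+(t')$, then there is an $x<t$ such that $i$ is active on $(x,t)$ and no other bidder is active on $(x,t')$.
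\item[(b)] If $i$ is reluctant at $t$, then there is an $x>t$ such that $i$ is the only bidder active on $(t,x)$.
\item[(c)] At most one bidder is eager at $t$, and at most one is reluctant at $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose a position $x\in(s_*,t)$ that is good for $i$ and satisfies $T_i^+(t')<v_i(x)<v_i(t)$. By~\eqref{eq:gain}, $\pi_i(\cdot;v_i(x))$ is nondecreasing on $[s_*,t']$, and it strictly increases across any subinterval on which another bidder is active. If another bidder were active on $(x,t')$, then the cut $t'$ would be strictly better than $x$. It would also be strictly better than the average over a block containing $x$, as such a block lies in $[s_*,t]$. This is impossible, since $x$ is good.

For (b), choose a good $x>t$ with $v_i(t)<v_i(x)<T_i^-(t)$. Now $\pi_i(\cdot;v_i(x))$ is nonincreasing on $[t,L]$, and it strictly decreases wherever another bidder is active. We conclude in the same way, comparing $x$ with the cut $t$.

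For (c), suppose that two bidders are eager, and apply (a) with $t'=t$ to both. One of the two intervals contains the other, so both bidders are active on the larger one, a contradiction. The same argument applies to reluctant bidders, using (b).
\end{proof}

Next we consider ties. Let $(a,z)$ be a block with $a\geq s_*$, let $m_j\coloneqq g_j(z)-g_j(a)$, and let $i$ be a participant. For $\sigma\in[0,1]$, define
\[
\varphi(\sigma;v)\coloneqq\frac{\mathrm{d}}{\mathrm{d}\sigma}\pi_i\big(a+\sigma(z-a);v\big)=\sum_{j\neq i}m_j\,W(g_{-ij})\,(v-T_{ij}),
\]
where the right-hand side is evaluated at $a+\sigma(z-a)$. By continuity, the block is optimal for all values in $[v_i(a),v_i(z)]$. The value $v_i(a)$ weakly prefers it to the cut $a$, and the value $v_i(z)$ weakly prefers it to the cut $z$. These two conditions read
\begin{equation}\label{eq:tie}
\int_0^1(1-\sigma)\,\varphi(\sigma;v_i(a))\dd\sigma\;\geq\;0\;\geq\;\int_0^1\sigma\,\varphi(\sigma;v_i(z))\dd\sigma .
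\end{equation}

\begin{lemma}\label{lem:tie}
Every participant $i$ of a block $(a,z)$ with $a\geq s_*$ satisfies $v_i(a)>T_i^-(a)$.
\end{lemma}
\begin{proof}
Otherwise $\varphi(\cdot;v_i(a))\leq0$, so this function vanishes by the first inequality in~\eqref{eq:tie}. Since $v_i(z)>v_i(a)$ and there is another participant, we get $\varphi(\cdot;v_i(z))>0$. This contradicts the second inequality.
\end{proof}

\subsection{The Symmetric Phase}

Let $t_0\geq s_*$ be the largest cut such that $g_1=\dots=g_n$ on $[s_*,t_0]$. On this interval we write $g$, $v$ and $T$ for the common distribution function, value and threshold.

\begin{lemma}\label{lem:symmetric}
All positions in $[s_*,t_0]$ are cuts, and no block starts at $t_0$. On the part of $[s_*,t_0]$ where $g<1$, we have $v=T$, and $g$ is strictly increasing.
\end{lemma}
\begin{proof}
Let $t\in[s_*,t_0]$ be a cut with $g(t)<1$. If one bidder were eager or reluctant at $t$, then all would be. So $v(t)=T(t)$ by Lemma~\ref{lem:eager}(c), and no block starts at $t$ by Lemma~\ref{lem:tie}. No block starts at a position where $g=1$ either. Hence all positions in $[s_*,t_0]$ are cuts. If $g$ were constant and smaller than $1$ on an interval, then $p$, and with it $T$, would strictly increase there while $v$ stayed constant.
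\end{proof}

Our goal is to show that $g(t_0)=1$. \emph{For the next two lemmas, we assume that $g_0\coloneqq g(t_0)<1$}, and we let $v_0\coloneqq v(t_0)=T(t_0)$. We first show that the symmetry cannot be broken by ties, or by one bidder moving ahead alone.

\begin{lemma}\label{lem:window}
\leavevmode
\begin{enumerate}
\item[(a)] There is an $\eta>0$ such that all positions in $[t_0,t_0+\eta]$ are cuts, and all $g_i$ are smaller than $1$ on this interval.
\item[(b)] For every $i$ and every $t>t_0$, some bidder other than $i$ is active on $(t_0,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (a). Write $f_0\coloneqq f(v_0)$ and $W_0\coloneqq W(g_0\one)$, and let
\[
h(x)\coloneqq\int_{s_*}^{t_0}r(x,g(s)\one)\dd p(s),\qquad \kappa\coloneqq\frac{\partial h}{\partial x_1}(g_0\one)\geq0 .
\]
By symmetry, all partial derivatives of $h$ at $g_0\one$ equal $\kappa$. We claim that
\begin{equation}\label{eq:kappa}
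(n-2)\,\kappa\leq1/f_0 .
\end{equation}
If $t_0=s_*$, then $\kappa=0$. Otherwise, for $s_*\leq t<t_0$, Lemma~\ref{lem:symmetric} and~\eqref{eq:threshold} give
\[
v_0-v(t)=T(t_0)-T(t)\geq h(g_0\one)-h(g(t)\one).
\]
Dividing by $g_0-g(t)>0$ and letting $t\uparrow t_0$ proves~\eqref{eq:kappa}.

Now consider a block $(a,z)\subseteq(t_0,t_0+\eta)$, and let $o(1)$ denote terms that vanish as $\eta\to0$, uniformly over such blocks. Let $i$ be a participant with the largest mass $m\coloneqq m_i$, and let $M\coloneqq\sum_{j\neq i}m_j>0$. Since $v_i(z)-v_i(a)=m(1/f_0+o(1))$, we have
\[
\varphi(\sigma;v_i(z))-\varphi(\sigma;v_i(a))=mM\,(W_0/f_0+o(1)).
\]
The price is constant on the block, so $T_{ij}$ changes only through the first argument of $r$. Its derivative in $\sigma$ is therefore at most $(n-2)m(\kappa+o(1))$. The derivative of $W(g_{-ij})$ in $\sigma$ is $O(m)$, and $v_i(a)-T_{ij}=o(1)$. Using~\eqref{eq:kappa}, we get
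\[
\partial_\sigma\varphi(\sigma;v_i(a))\geq-mM\,(W_0/f_0+o(1)).
\]
We subtract the two integrals in~\eqref{eq:tie}, and use the identity $\int_0^1(2\sigma-1)\varphi\dd\sigma=\int_0^1\sigma(1-\sigma)\partial_\sigma\varphi\dd\sigma$. This gives
\begin{align*}
0&\geq\int_0^1\sigma\big[\varphi(\sigma;v_i(z))-\varphi(\sigma;v_i(a))\big]\dd\sigma+\int_0^1\sigma(1-\sigma)\,\partial_\sigma\varphi(\sigma;v_i(a))\dd\sigma\\
&\geq mM\,\frac{W_0}{f_0}\Big(\frac12-\frac16-o(1)\Big),
\end{align*}
which is impossible for small $\eta$. So no block is contained in $(t_0,t_0+\eta)$. At most one block contains $t_0+\eta$, and by Lemma~\ref{lem:symmetric} it starts strictly after $t_0$. Decreasing $\eta$ proves (a).

For (b), suppose that no bidder other than $i$ is active on $(t_0,z)$, where $z>t_0$ is maximal. Then $z<L$, because $g_0<1$. Also, $z$ is a cut, because every block has two participants. If $p(z)>p(t_0)$, then all thresholds at $z$ exceed $v_0$. The $n-1\geq2$ bidders other than $i$ would then be reluctant at $z$, which contradicts Lemma~\ref{lem:eager}(c).

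Hence $p(z)=p(t_0)$ and $g_i(z)>g_0$. By~\eqref{eq:threshold}, $T_i^+(z)=v_0<v_i(z)$. Every $j\neq i$ has $v_j(z)=v_0\leq T_j^-(z)$, so by Lemma~\ref{lem:tie} no block starts at $z$. Thus there is a cut $t'>z$ so close to $z$ that $v_i(z)>T_i^+(t')$. By Lemma~\ref{lem:eager}(a), no bidder other than $i$ is active on $(z,t')$. This contradicts the maximality of $z$.
\end{proof}

\subsection{Symmetry Cannot Break}

It remains to exclude a gradual departure from symmetry, in which the bidders may take turns infinitely often.

\begin{lemma}\label{lem:nobreak}
There is an $\eta'\in(0,\eta)$ such that $g_1=\dots=g_n$ on $[t_0,t_0+\eta']$.
\end{lemma}
\begin{proof}
Let $\Lambda\coloneqq1+\max_{D\times D}r$, and let $C\geq1$ be a sufficiently large constant that depends only on the auction. Using Lemma~\ref{lem:window}(b), choose $\eta'\in(0,\eta)$ so small that $2\Lambda(2C+2)C\eta'<1$ and that
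\begin{equation}\label{eq:later}
\text{for every $i$, some bidder other than $i$ is active on $(t_0+\eta',t_0+\eta)$.}
\end{equation}
All positions used below lie in $[t_0,t_0+\eta]$, and so they are cuts.

Let $\Delta(t)\coloneqq\max_iv_i(t)-\min_iv_i(t)$, and suppose that the maximum $\Delta^*$ of $\Delta$ on $[t_0,t_0+\eta']$ is positive. Let $t_1>t_0$ be the first position at which it is attained. Set $\delta\coloneqq\Delta^*/2$ and $e\coloneqq C\eta'\Delta^*$, so that
\begin{equation}\label{eq:small}
(2C+2)\,e<\delta/\Lambda .
\end{equation}

\paragraph{Comparing thresholds}
For distinct $i,j,l$ and $t\in[t_0,t_1]$, we claim that
\begin{align}
g_j(t)\geq g_l(t)\;&\Longrightarrow\;T_{ij}(t)\leq T_{il}(t)+e,\label{eq:order}\\
|T_{ij}(t)-T_{il}(t)|&\leq C\Delta(t)+e.\label{eq:lip}
\end{align}
The function $r$ is smooth on $D\times D$, and it is invariant under permuting the coordinates of $x$ and $y$ simultaneously. So $T_{il}$ is obtained from $T_{ij}$ by replacing $g_l$ with $g_j$ in both arguments of $r$ in~\eqref{eq:threshold}. The replacement in the second argument affects the integrand only on $[t_0,t]$, and only by $O(\Delta^*)$, since $f$ is bounded. As $p$ increases by at most $\eta'$ there, this changes the threshold by at most $e$. The replacement in the first argument changes the threshold by $O(\Delta(t))$, and does not decrease it if $g_j(t)\geq g_l(t)$. This proves the claim.

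Call a bidder \emph{highest} or \emph{lowest} at $t$ if her value at $t$ is the largest or the smallest. Let $i$ be highest and let $l\neq i$ be lowest. By~\eqref{eq:order}, $T_i^+(t)\leq T_{il}(t)+e\leq T_l^-(t)+2e$. Therefore,
\begin{equation}\label{eq:key}
\text{if $l$ is not reluctant at $t$, then}\quad v_i(t)-T_i^+(t)\geq\Delta(t)-2e .
\end{equation}

\paragraph{A highest bidder is eager at $t_1$}
Suppose that a lowest bidder $l$ is reluctant at $t_1$. Then she is reluctant on an interval $(t_1-\xi,t_1)$. No other bidder $j$ is active on this interval: otherwise it would contain a position $t$ such that $j$ is active on $(t,t')$ for all $t'>t$, contradicting Lemma~\ref{lem:eager}(b). So only $v_l$ changes on the interval, and it remains the smallest value. Then $\Delta$ is nonincreasing there, which contradicts the choice of $t_1$.

Thus~\eqref{eq:key} applies at $t_1$. Let bidder $1$ be highest at $t_1$. Since $2e\leq\delta$ by~\eqref{eq:small}, we get
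\[
v_1(t_1)\geq T_1^+(t_1)+\delta .
\]

\paragraph{Looking ahead}
By Lemma~\ref{lem:eager}(a), no other bidder is active after $t_1$ for as long as $T_1^+$ stays below $v_1(t_1)$. By~\eqref{eq:later}, there is then a first position $t_2\in(t_1,t_0+\eta]$ with $T_1^+(t_2)=v_1(t_1)$, and no bidder other than $1$ is active on $(t_1,t_2)$. On this interval each $T_{1j}$ changes only through the price, and by at most $\Lambda$ times as much. Hence $p(t_2)-p(t_1)\geq\delta/\Lambda$, and so \emph{every} threshold increases by at least $\delta/\Lambda$ between $t_1$ and $t_2$.

Since $n\geq3$, Lemma~\ref{lem:eager}(c) provides a bidder $j\neq1$ who is not reluctant at $t_2$. Bidder $1$ is highest at $t_1$, so $T_j^-(t_1)\geq T_{1j}(t_1)-e$ by~\eqref{eq:order}. Using~\eqref{eq:small}, we obtain
\begin{equation}\label{eq:j}
v_j(t_1)=v_j(t_2)\;\geq\; T_j^-(t_1)+\delta/\Lambda\;>\;T_{1j}(t_1)+(2C+1)\,e .
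\end{equation}

\paragraph{Looking back}
Let $a_0$ be the smallest position such that no bidder other than $1$ is active on $(a_0,t_1)$. By Lemma~\ref{lem:window}(b), $a_0>t_0$. By Lemma~\ref{lem:eager}(a), bidder $1$ is active on $(a_0,t_1)$. Let $a\in[a_0,t_1)$ be the last position with $g_1(a)=g_1(a_0)$. Then bidder $1$ is active on $(a,t')$ for every $t'>a$, and we have the following.
\begin{itemize}
\item[---] No $i\neq1$ is reluctant at $a$, by Lemma~\ref{lem:eager}(b).
\item[---] No $i\neq1$ is eager at $a$, by Lemma~\ref{lem:eager}(a) with $t'$ slightly larger than $a$.
\item[---] Bidder $1$ is not eager at $a$. Otherwise, by Lemma~\ref{lem:eager}(a), she would be the only bidder active on some interval $(x,a)$. The minimality of $a_0$ gives $x\geq a_0$, but she is not active on $(a_0,a)$.
\end{itemize}
Since $j$ is not eager at $a$, there is an $l\neq j$ with $T_{jl}(a)\geq v_j(a)=v_j(t_1)$. As $T_{1j}$ is nondecreasing, \eqref{eq:j} gives
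\begin{equation}\label{eq:gap}
T_{jl}(a)-T_{j1}(a)>(2C+1)\,e .
\end{equation}
In particular $l\neq1$, and $g_l(a)<g_1(a)$ by~\eqref{eq:order}. So bidder $1$ is not lowest at $a$, and hence no lowest bidder is reluctant at $a$. Since nobody is eager at $a$, \eqref{eq:key} yields $\Delta(a)\leq2e$. Now~\eqref{eq:lip} bounds the left-hand side of~\eqref{eq:gap} by $(2C+1)e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $g(t_0)<1$, then Lemmas~\ref{lem:window} and~\ref{lem:nobreak} contradict the maximality of $t_0$. So $g(t_0)=1$. No bidder is active after $t_0$, so there are no further blocks, and $t_0=L$. By Lemma~\ref{lem:symmetric}, $v$ increases strictly from $0$ to $1$. Until it reaches $1$, we can therefore write $p(t)=P(v(t))$, where $P$ is continuous and nondecreasing and $P(0)=0$. The identity $v=T$, multiplied by $\bar W(v)$, is exactly equation~\eqref{eq:candidate} for $P$. Hence $P=\beta$.
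\end{proof}

\section{Existence and Non-Existence of Equilibria}\label{sec:consequences}

We now prove the main theorem and derive its consequences. The positive direction is the familiar verification argument, as in~\cite{GS14}. It does not need increasing thresholds.

\begin{lemma}\label{lem:sufficient}
Suppose that $\bar W>0$ and that $\beta$ is nondecreasing. Then the auction has an $\eps$-BNE for every $\eps>0$. If $\beta$ is strictly increasing, then bidding according to $\beta$ is a BNE, and against it $\beta(\theta)$ is the only optimal bid of value $\theta$ within the range of $\beta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:candidate}, $\beta(v)\leq v$. Suppose that the opponents are ranked by their values and that value $v$ bids $\beta(v)$. Consider a bidder with value $\theta$ who takes the place of value $v>0$ in this ranking. By Lemma~\ref{lem:passing} and~\eqref{eq:candidate}, the derivative of her utility in $v$ is $(n-1)f(v)\bar W(v)(\theta-v)$. Joining the zero values is no better than being just above them, and it is optimal for $\theta=0$. Being above value $1$ is the same as taking its place. So $v=\theta$ is the unique optimum, which proves the claims for strictly increasing $\beta$.

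In general, for $\xi\in(0,1)$, the strategy $\beta(v)+\xi v$ induces the same ranking and changes each price by at most $\xi$. It is therefore a $2\xi$-BNE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is an $\eps$-BNE for every $\eps>0$, then $\beta$ is nondecreasing by Lemma~\ref{lem:compact} and Theorem~\ref{thm:structure}. This proves (c). The existence claims in (a) and (b) follow from Lemma~\ref{lem:sufficient}.

Now consider any BNE. Its path is exact by Lemma~\ref{lem:profile}. By Theorem~\ref{thm:structure}, every bid is distributed as $\beta(v)$ with $v\sim F$. In particular, all bids are at most $1$, so the normalization to $[0,2)$ did not alter the profile. If $\beta$ were constant on an interval, all bidders would share an atom there. Its block would meet $(s_*,L]$, contrary to Theorem~\ref{thm:structure}. So $\beta$ is strictly increasing, and by Lemma~\ref{lem:sufficient} each value $\theta$ almost surely bids $\beta(\theta)$.
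\end{proof}

\subsection{Three Bidders and Two Slots}

\begin{corollary}\label{cor:three}
Let $n=3$ and $\alpha=(1,\rho,0)$ with $0<\rho<1$. For every admissible prior, the auction has a BNE if and only if $\beta$ is strictly increasing. For the uniform prior on $[0,1]$, this holds if and only if $\rho\leq3/4$. If $\rho>3/4$, then for some $\eps>0$ the auction with the uniform prior has no $\eps$-BNE.
\end{corollary}
\begin{proof}
Here $\bar W=\rho+(1-2\rho)F$ and $\bar\Gamma(v,s)=\rho F(s)$. The Volterra form of~\eqref{eq:candidate} shows that $\beta$ is continuously differentiable. Differentiating~\eqref{eq:candidate}, with $y(v)\coloneqq v-\beta(v)$, gives
\[
y'=\frac{\rho F+(2\rho-1)fy}{\rho+(1-\rho)F},\qquad y(0)=0,\qquad \beta'=\frac{\bar W-(2\rho-1)fy}{\rho+(1-\rho)F}.
\]
The equation for $y$ is linear with a nonnegative forcing term, so $y\geq0$. If $\rho\leq1/2$, then $\beta'>0$, and a BNE exists by Lemma~\ref{lem:sufficient}. If $\rho>1/2$, then Theorem~\ref{thm:main} applies, by Lemma~\ref{lem:examples}(a). This proves the first claim.

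Now let $F(v)=v$ and $\rho>1/2$. Both $\rho v/(\rho+(1-\rho)v)$ and $(2\rho-1)/(\rho+(1-\rho)v)$ are nondecreasing in $\rho$. By the comparison principle, so is $y(v)$. For $\rho=3/4$ the solution is $y(v)=v^2/2$. The sign of $\beta'(v)$ is that of $\rho-(2\rho-1)(v+y(v))$. If $\rho\leq3/4$ and $v<1$, this expression is greater than $\rho-\frac32(2\rho-1)=\frac32-2\rho\geq0$. If $\rho>3/4$ and $v=1$, it is at most $\frac32-2\rho<0$, and Theorem~\ref{thm:main}(c) applies.
\end{proof}

\subsection{More Bidders, Other Priors and Discrete Bids}

To move to other priors, we use the argument with which Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis~\cite{FGHK24} pass between discrete and continuous priors in first-price auctions: the values are moved slightly, while the distributions of the bids stay fixed.

\begin{lemma}\label{lem:robust}
Suppose that an auction $\mathcal A$ with prior $F$ and rates $\alpha$ has no $\eps$-BNE. Let $\mathcal A'$ be an auction with the same bidders, with rates $\alpha'$ such that $|\alpha'_k-\alpha_k|\leq\eps/12$ for all $k$, and with arbitrary independent priors $F_i'$ on $[0,1]$. Assume that each $F_i'$ can be coupled with $F$ so that $\mathbb{E}|v-v'|\leq\eps/12$. Then $\mathcal A'$ has no $(\eps/2)$-BNE.
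\end{lemma}
\begin{proof}
Take an $(\eps/2)$-BNE of $\mathcal A'$, with bids in $[0,2)$. Replacing $\alpha'$ by $\alpha$ changes every utility by at most $\eps/6$, and so every regret by at most $\eps/3$. Next, let bidder $i$ with value $v\sim F$ draw $v'$ from the coupling and bid as $v'$ would. The bid distributions do not change, and the utilities are $1$-Lipschitz in the value. So the regrets increase by at most a further $\eps/6$, and we obtain an $\eps$-BNE of $\mathcal A$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:general}
Let $n\geq3$ and $1>\alpha_2>\alpha_3\geq\dots\geq\alpha_n\geq0$. There are $\alpha_1>\alpha_2$, $\eps>0$ and an iid prior with a smooth positive density on $[0,1]$ such that the auction has no $\eps$-BNE. The same holds with an iid prior of finite support.
\end{corollary}
\begin{proof}
Fix an admissible $F$ with $q<1$ small enough for Lemma~\ref{lem:examples}(b), and let $\alpha_1\downarrow\alpha_2$. We show that $\beta$ eventually fails to be nondecreasing. For $s\leq v$ we have $\alpha_2(1-q)^{n-2}\leq\bar\Gamma(v,s)\leq\alpha_2$. Also, $\bar W(1)=\alpha_1-\alpha_2$, and
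\[
\bar W(1/2)\geq c\coloneqq(\alpha_2-\alpha_3)\big(1-F(1/2)\big)F(1/2)^{n-3}>0 .
\]
If $\beta$ is nondecreasing, then~\eqref{eq:candidate} at $v=1$ and at $v=1/2$ gives, respectively,
\[
\beta(1)\leq\frac{\alpha_1-\alpha_2}{\alpha_2(1-q)^{n-2}}\qquad\text{and}\qquad\beta(1/2)\geq\frac{c}{2(c+\alpha_2)} .
\]
For $\alpha_1$ close to $\alpha_2$, these bounds contradict $\beta(1/2)\leq\beta(1)$. So Theorem~\ref{thm:main}(c) applies. Finally, $F$ can be approximated arbitrarily well, in the sense of Lemma~\ref{lem:robust}, by priors of either kind in the statement.
\end{proof}

\begin{corollary}\label{cor:grid}
Suppose that an auction has no $\eps$-BNE. Let $B$ be any finite set of bids with $0\in B$ and $\max B\geq1$. Let $B^+$ consist of $B$ and the midpoints of its consecutive elements. Then in every strategy profile with bids in $B$, some bidder can gain more than $\eps$ in expectation by deviating to a strategy with bids in $B^+$.
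\end{corollary}
\begin{proof}
Against bids in $B$, all bids strictly between two consecutive elements of $B$ result in the same slot and price. So every bid in $[0,1]$ is equivalent to one in $B^+$, and higher bids are dominated. If no such deviation existed, the profile would be an $\eps$-BNE.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the GSP auction with independent private values can fail to have a Bayes-Nash equilibrium, in a way that is not repaired by randomization, asymmetry, approximation or small changes to the instance. For three iid bidders and two slots, we determined exactly when an equilibrium exists.

Our characterization needs increasing thresholds. It does not cover, for instance, four or more bidders with uniform values and two slots, where a threshold can decrease along the path. Is the efficient equilibrium still the only possible one there? Our constant $\eps$ comes from a compactness argument, and it would be interesting to have explicit bounds. Finally, our results raise two computational questions: how hard is it to decide whether a given GSP auction has an approximate equilibrium, and how hard is it to find one when the bids are discrete?

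\appendix
\section{The Initial Segment of an Exact Path}\label{app:start}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Assume that $q<1$. Let $t_*$ be the last position with $p(t_*)=0$. It is a cut, since $p$ is constant on blocks. Let $s$ be the first position at which $g_l\geq1-q$ for all $l$, and let $i$ be a bidder with $g_i<1-q$ on $[0,s)$. Then $i$ is active on $(x,s)$ for every $x<s$, and her value there is $0$. Note that $U_l(v)\geq\pi_l(0;v)\geq0$ for all $l$ and $v$.

\paragraph{Claim 1} \emph{If $s>t_*$, then no bidder other than $i$ is active on $(t_*,s)$.}

Suppose otherwise, and let $x<s$ be close to $s$. Then $g_l(x)>0$ for all $l$, so at position $x$ bidder $i$ gets the top slot at a positive price with positive probability. Thus $\pi_i(x;0)<0$. Since $\pi_i(\cdot;0)$ is continuous and nonpositive, also $\bar\pi_i(x;0)<0$. So no such $x$ is good for $i$, which contradicts exactness.

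It follows that $g_l(t_*)\geq1-q>0$ for all $l\neq i$, whether or not $s>t_*$.

\paragraph{Claim 2} \emph{If $x<t_*$ is good for $j$ and $v_j(x)>0$, then no other bidder is active on $(x,t_*)$.}

Let $v\coloneqq v_j(x)$. All prices on $[0,t_*]$ are zero, so $\pi_j(\cdot;v)$ is nondecreasing there. Suppose that some $l\neq j$ is active on $(x,t_*)$. With positive probability, $X_l\in(x,t_*)$ and all opponents of $j$, except possibly $i$, are below $t_*$. In this event, $j$ gets one of the top two slots at $t_*$, and a lower slot at $x$. As $\alpha_1>\alpha_2>\alpha_3$, we get $\pi_j(x;v)<\pi_j(t_*;v)$. Hence also $\bar\pi_j(x;v)<\pi_j(t_*;v)$, a contradiction.

In particular, at most one bidder $j$ has $g_j(t_*)>1-q$.

\medskip
Suppose now that $s>t_*$. By Claim 1, $s$ is a cut, because every block has two participants. Fix $j\neq i$. With positive probability, $X_i\in(t_*,s)$ and all other opponents of $j$ are below $t_*$. In this event, at any position in $[s,L]$ she gets the top slot and pays $p(X_i)>0$. So her expected payment at all these positions is at least some $c>0$, and none of them is good for a value in $(0,c)$. She is not active on $(t_*,s)$ either, and therefore $g_j(t_*)>1-q$. This holds for $n-1\geq2$ bidders, contradicting Claim 2.

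Thus $s\leq t_*$ and $p(s)=0$. If $g_j(s)>1-q$ for some $j$, then $j\neq i$, and $j$ has a good position $x<s$ with a positive value. But $i$ is active on $(x,s)$, contradicting Claim 2. So $g_j(s)=1-q$ for all $j$, and $s=s_*$. Finally, suppose that $s$ lies in a block $(a,z)$. Then $z\leq t_*$. One participant has a good position $x\in(s,z)$ with a positive value, and another is active on $(x,z)$. This again contradicts Claim 2, so $s$ is a cut.
\end{proof}

\end{document}
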